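\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\brac}[1]{\langle #1\rangle}
\newcommand{\F}[1]{\mathbb{F}_{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\om}{\omega}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\GP}{\mathrm{GPaley}}
\newcommand{\TGP}{\mathrm{TGPaley}}

\title{\bf Arc-Transitive Homogeneous Factorisations of Complete Graphs:
A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns partitions of the edges of a complete graph into factors
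that are permuted transitively by a group $G$ and are arc-transitive under a
normal subgroup of $G$. Lim classified these factorisations when $G$ is not a
one-dimensional affine group. His proof combines the list of finite
$2$-transitive groups with a series of machine computations. We give a short
proof from the same list, entirely by hand. It determines the normal subgroups,
identifies the factors, and also recovers the full automorphism groups of all
the exceptional factors.
\end{abstract}

\section{Introduction}

We first describe the factorisations to be classified, then review the earlier
work, and finally state the theorem and outline its proof.

\subsection{Homogeneous factorisations}

Let $K_n$ be the complete graph on a set $V$ of size $n$. A partition
$\cE=\{E_1,\dots,E_k\}$ of its edge set determines spanning subgraphs
$\Gamma_i=(V,E_i)$, called the \emph{factors}.

\begin{deff}\textbf{(Arc-transitive homogeneous factorisation)}
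Let $k>1$ and $M\trianglelefteq G\le \mathrm{Sym}(V)$. Suppose that $G$ permutes
the factors transitively, and that $M$ preserves each factor and is transitive
on its vertices and on its arcs. Then $(M,G,V,\cE)$ is an \emph{arc-transitive
homogeneous factorisation} of $K_n$ of \emph{index} $k$.
\end{deff}

We allow $M$ to be smaller than the kernel of $G$ on $\cE$. The group $G$ is
clearly $2$-transitive, and the arc sets of the factors are the nontrivial
orbitals of $M$. Thus the problem is to find the normal subgroups of
$2$-transitive groups that are not $2$-transitive, and to recognise their orbital
graphs.

\subsection{Brief literature review}

Homogeneous factorisations were introduced by Li and Praeger \cite{LP}. For
$k=2$ the factors above are the self-complementary arc-transitive graphs, which
were studied by Zhang \cite{Zhang} and classified by Peisert \cite{Peisert}. The
classification for all $k$ is Theorem~C of Lim's thesis \cite{Lim}, and was
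published by Li, Lim and Praeger \cite{LLP}. Closely related are Sibley's
classification of edge-coloured complete graphs with a $2$-transitive group
\cite{Sibley}, and the later classification of $\frac12$-transitive linear groups
\cite{LPS}, whose proof also uses a computer. We use none of these results.

In \cite{Lim}, the normal subgroups are narrowed down with the subgroup
classification of $PSL(2,q)$ and the \textsc{Atlas}. The exceptional groups and
their orbits are then enumerated in \textsc{Magma}, which is also used to test
graph isomorphisms and to compute automorphism groups, on up to $3481$ vertices.
A further chapter of modular representation theory identifies one factor as a
Hamming graph. We know of no earlier proof that avoids the computations.

\subsection{Summary of main results}

Let $\om$ be a primitive element of $\F{n}$, also regarded as the map
$x\mapsto\om x$, and let $\alpha$ be the Frobenius automorphism. The
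\emph{generalised Paley graph} and the \emph{twisted generalised Paley graph} are
\[
\GP\bigl(n,\tfrac{n-1}{k}\bigr)=\Cay\bigl(\F{n},\brac{\om^k}\bigr),\qquad
\TGP\bigl(n,\tfrac{n-1}{2h}\bigr)
=\Cay\bigl(\F{n},\brac{\om^{4h}}\cup\om^{3h}\brac{\om^{4h}}\bigr).
\]
We need the second only for $(n,h)=(49,1)$, $(49,3)$ and $(81,1)$. The
\emph{generalised Paley partition} $\cE_{GP}(n,k)$ is the partition whose factors
have the cosets of $\brac{\om^k}$ as connection sets. The Hamming graph $H(m,2)$
is the Cartesian product $K_m\,\square\,K_m$. For a vector space $V=V(a,q)$ we
write $V^*=V\setminus\{0\}$, $T$ for the translation group, and $Z$ for the group
of scalars in $GL(a,q)$. Finally, $G(q^2,k)$ denotes the graph $\Cay(V,v^{M_0})$,
where $v\in V^*$ and $M_0$ is a group in line $(q,k)$ of Table~\ref{tab}.

\begin{thmA}[{\cite[Theorem C]{Lim}}]
Let $(M,G,V,\cE)$ be an arc-transitive homogeneous factorisation of $K_n$ of
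index $k$, where $G$ is not contained in a one-dimensional affine group
$A\Gamma L(1,n)$. Then one of the following holds.
\begin{enumerate}
\item[$1.$] $n=28$, $G=P\Gamma L(2,8)$, $M=PSL(2,8)$ and $k=3$. Each $\Gamma_i$ is
a non-Cayley graph of valency $9$ with automorphism group $M$.
\item[$2.$] $V=V(a,q)$ with $a\ge2$, $G=T\rtimes G_0$ is as in one of the cases
$(a)$--$(d)$ of Theorem~$\ref{class}$, and $M=T\rtimes M_0$. Each $\Gamma_i$ is a
Cayley graph $\Cay(V,S_i)$, where $|S_i|=(q^a-1)/k$ is even if $q$ is odd.
Exactly one of the following holds.
\begin{enumerate}
\item[$(a)$] $M_0\le Z$, $\frac{q^a-1}{q-1}$ divides $k$, $\cE=\cE_{GP}(q^a,k)$,
and the factors are disconnected generalised Paley graphs.
\item[$(b)$] $a=2$, the factors are connected, and $q$, $k$, $M_0$, $\Gamma_i$ and
$\Aut(\Gamma_i)$ are as in a line of Table~$\ref{tab}$. For $(q,k)=(23,66)$ and
$(23,6)$, $\Aut(\Gamma_i)$ is a proper subgroup of $A\Gamma L(1,23^2)$.
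\item[$(c)$] $(a,q)=(4,3)$, $M_0=\mathbf{E}=D_8\circ Q_8$, $k=5$ and
$\Gamma_i\cong H(9,2)$.
\end{enumerate}
\end{enumerate}
\end{thmA}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|l|l|}
\hline
$(q,k)$ & $M_0$ & $\Gamma_i$ & $\Aut(\Gamma_i)$\\
\hline\hline
$(9,2)$ & $SL(2,5)$, \ $\Z_4\circ SL(2,5)$, & $\TGP(81,40)$ & $*$\\
        & $(\Z_4\circ SL(2,5)).2$ & & \\
$(19,3)$ & $SL(2,5)$, \ $\Z_6\circ SL(2,5)$ & $G(19^2,3)$ & $*$\\
$(29,7)$ & $SL(2,5)$, \ $\Z_4\circ SL(2,5)$ & $G(29^2,7)$ & $*$\\
$(59,29)$ & $SL(2,5)$ & $G(59^2,29)$ & $*$\\
\hline
$(5,3)$ & $Q_8$, \ $Z\circ Q_8$ & $\GP(25,8)\cong H(5,2)$ & $S_5\wr S_2$\\
$(7,6)$ & $Q_8$ & $\TGP(49,8)$ & $T\rtimes(Q_8.3)$\\
$(7,2)$ & $Z\circ Q_8$, \ $SL(2,3)$, \ $Z\circ SL(2,3)$ & $\TGP(49,24)$ & $*$\\
$(11,15)$ & $Q_8$ & $\GP(121,8)$ & $T\rtimes\brac{\om^{15},\alpha}$\\
$(11,3)$ & $Z\circ Q_8$ & $\GP(121,40)$ & $T\rtimes\brac{\om^{3},\alpha}$\\
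$(11,5)$ & $SL(2,3)$, \ $GL(2,3)$ & $G(11^2,5)$ & $*$\\
$(23,66)$ & $Q_8$ & $G(23^2,66)$ & $*$\\
$(23,6)$ & $Z\circ Q_8$ & $G(23^2,6)$ & $*$\\
$(23,22)$ & $SL(2,3)$ & $G(23^2,22)$ & $*$\\
$(23,11)$ & $SL(2,3).2$ & $G(23^2,11)$ & $*$\\
$(23,2)$ & $Z\circ SL(2,3)$ & $G(23^2,2)$ & $*$\\
\hline
\end{tabular}
\caption{The two-dimensional examples. An asterisk stands for $T\rtimes M_0$,
where $M_0$ is the last group of the line. The groups $\Z_4$ and $\Z_6$ consist of
scalars.}\label{tab}
\end{table}

\begin{rk}
In \cite[Theorem C]{Lim} the divisibility in 2(a) is printed as $(q+1)\mid k$.
This follows from ours when $a$ is even, but fails in general: take $G=AGL(3,2)$,
$M=T$ and $k=7$. The form above is the one obtained in
\cite[Proposition 5.1.3]{Lim}.
\end{rk}

Apart from textbook facts about small groups and matrix algebras, the proof uses
only the list of $2$-transitive groups. It rests on three observations.

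First, each affine group in the list has a distinguished normal subgroup $L$, and
a single commutator argument shows that $M_0$ is scalar or contains $L$. The
argument is standard when $L$ is quasisimple (compare \cite[Lemma 5.1.1]{Lim}).
Second, in dimension two the orbits can be counted by a division, and the Paley
type graphs appear as soon as $V$ is identified with a suitable field. Third, if
all the factors have the same automorphism group, then that group can itself be
taken as $M$, so the classification determines it. For $k=2$ this device
underlies \cite{Zhang,Peisert}. We extend it to larger $k$ by Schur's multiplier
theorem, and settle the remaining graphs by a clique bound for nets that goes
back to Bruck \cite{Bruck}. Both tools are proved below in a few lines.

\section{Preliminaries}

\subsection{$2$-transitive permutation groups}

The following form of the classification is taken from \cite{Cameron} and
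\cite[Appendix 1]{Liebeck}; the affine part is due to Huppert \cite{Huppert} and
Hering \cite{Hering}. It regroups the list used in \cite[Theorem 2.2.1]{Lim}, and
depends on the classification of finite simple groups.

\begin{thm}\label{class}
A finite $2$-transitive group $G$ of degree $n$ has a unique minimal normal
subgroup $T$, and one of the following holds.
\begin{enumerate}
\item[$1.$] $T$ is nonabelian simple. Either $T$ is $2$-transitive, or $n=28$,
$T=PSL(2,8)$ and $G=P\Gamma L(2,8)$.
\item[$2.$] $T$ is the translation group of a vector space $V$ and
$G=T\rtimes G_0$. Either $G_0\le\Gamma L(1,n)$, or $V=V(a,q)$ with $a\ge2$ and
$G_0\le\Gamma L(a,q)$ has an absolutely irreducible normal subgroup
$L\le GL(a,q)$ of one of these types:
\begin{enumerate}
\item[$(a)$] $L$ is quasisimple and transitive on $V^*$; it is $SL(a,q)$,
$Sp(a,q)'$, $G_2(q)'$, $A_7$ or $SL(2,13)$;
\item[$(b)$] $L=SL(2,5)$, $a=2$ and $q\in\{9,11,19,29,59\}$;
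\item[$(c)$] $L=Q_8$, $a=2$, $q\in\{3,5,7,11,23\}$, and $L$ lies in a subgroup
$SL(2,3)$ of $G_0$;
\item[$(d)$] $L=\mathbf{E}=D_8\circ Q_8$, $a=4$ and $q=3$.
\end{enumerate}
\end{enumerate}
\end{thm}

Let $p$ be the characteristic of $\F{q}$. In all four cases $L$ is irreducible
over $\F{p}$: either $L$ is transitive, or $q=p$, or $q=9$ and an element of
order $5$ is already irreducible. By the theorems of Schur and Wedderburn, the
centraliser of $L$ in $\Gamma L(a,q)$ is abelian. It contains $Z$, so it is
$\F{q}$-linear, and absolute irreducibility gives
\begin{equation}\label{cent}
C_{\Gamma L(a,q)}(L)=Z.
\end{equation}

\subsection{Automorphisms of the factors}

\begin{lem}\label{boot}
If all factors of an arc-transitive homogeneous factorisation $(M,G,V,\cE)$ have
the same automorphism group $X$, then $(X,XG,V,\cE)$ is also such a
factorisation.
\end{lem}

\begin{proof}
The group $X$ contains $M$. It is normalised by $G$, because $G$ permutes the
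factors.
\end{proof}

The next lemma is Schur's multiplier theorem; see \cite[Theorem 23.9]{Wielandt}.

\begin{lem}\label{schur}
Let $V$ be a vector space over $\F{p}$, let $S=-S\subseteq V^*$, and let
$\lambda\in\F{p}^*$. Then $\Cay(V,S)$ and $\Cay(V,\lambda S)$ have the same
automorphism group.
\end{lem}

\begin{proof}
The adjacency matrix $A_S$ is a sum of commuting permutation matrices, one for
each $s\in S$. Hence $A_S^{\ell}\equiv A_{\ell S}\pmod{\ell}$ for every prime
$\ell\ne p$. So a permutation matrix commuting with $A_S$ commutes with the
$(0,1)$-matrix $A_{\ell S}$. Both $\lambda$ and $\lambda^{-1}$ are products of such
primes.
\end{proof}

\begin{lem}\label{net}
Let $q\ge11$ be prime, and let $S$ consist of the nonzero vectors of four
$1$-spaces of $V(2,q)$. Then every automorphism $\varphi$ of $\Cay(V,S)$ fixing $0$
is linear.
\end{lem}

\begin{proof}
Call the cosets of the four $1$-spaces \emph{lines}. A point off a line has
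exactly three neighbours on it. So a clique that is not contained in a line meets
every line in at most three points. It is covered by the four lines through any
one of its points, and hence has size at most $1+4\cdot2<q$. Thus the lines are
exactly the cliques of size $q$, and $\varphi$ permutes the lines and their
parallel classes.

Choose coordinates in which three of the classes are given by $x$, $y$ and $x+y$
constant, and a second system of coordinates doing the same for their images.
Then $\varphi(x,y)=(f(x),g(y))$, where $f(0)=g(0)=0$ and $f(x)+g(y)=h(x+y)$ for
some function $h$. Putting $x=0$ or $y=0$ gives $f=g=h$. So $f$ is additive, and
therefore linear.
\end{proof}

\section{Almost simple case}

From now on $(M,G,V,\cE)$ satisfies the hypotheses of Theorem~A. Note that $M$
contains $T$, and that $M$ is not $2$-transitive because $k>1$.

\begin{prop}\label{as}
If $T$ is nonabelian, then part $1$ of Theorem~A holds.
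\end{prop}

\begin{proof}
By Theorem~\ref{class}, $n=28$ and $G=P\Gamma L(2,8)$. As $|G:T|=3$, we have
$M=T=PSL(2,8)$ and $k=3$, and the valency is $27/3=9$.

The adjacency matrices $A_1,A_2,A_3$ of the factors span, with $I$, the real
centraliser algebra $\mathcal A$ of $M$. It consists of symmetric matrices, so it
is commutative, with four primitive idempotents $P_0,\dots,P_3$, where $28P_0$ is
the all-ones matrix. An element of $G\setminus M$ induces an automorphism of
$\mathcal A$ of order $3$ fixing $P_0$. It therefore cycles $P_1,P_2,P_3$, and each
of these has rank $9$. Write $A_1=9P_0+\sum_{j=1}^3\theta_jP_j$. The traces of $A_1$
and $A_1^2$ are $0$ and $28\cdot9$, so
\[
\theta_1+\theta_2+\theta_3=-1,\qquad \theta_1^2+\theta_2^2+\theta_3^2=19.
\]
Thus no $\theta_j$ equals $9$. If two of them had a common value $\theta$, then
$3\theta^2+2\theta-9=0$; but the roots of this irreducible polynomial are not
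algebraic integers. Hence $A_1$ has four distinct eigenvalues and generates
$\mathcal A$. The same holds for $A_2$ and $A_3$, so the three factors have the
same automorphism group $X$.

Since $28$ is not a prime power, Lemma~\ref{boot} and the first paragraph give
$X=PSL(2,8)$. A regular subgroup of $X$ would have order $28$ and a normal Sylow
$7$-subgroup, whereas the Sylow $7$-normalisers of $X$ have order $14$. So the
factors are not Cayley graphs.
\end{proof}

\section{The affine $2$-transitive case}\label{affine}

Now $G=T\rtimes G_0$ and $M=T\rtimes M_0$, and $L$ is as in
Theorem~\ref{class}(2). The factors are the graphs $\Cay(V,S_i)$, where
$S_1,\dots,S_k$ are the orbits of $M_0$ on $V^*$. Since $G_0$ is transitive on
$V^*$, it permutes the orbits of any of its normal subgroups transitively. In
particular $|S_i|=(q^a-1)/k$, and this is even for odd $q$ because $S_i=-S_i$. Let
$N$ be the normaliser of $L$ in $\Gamma L(a,q)$. It contains $G_0$, so it is
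transitive on $V^*$.

\subsection{The normal subgroups of $G_0$}

Suppose for the moment that $L$ is of type (c) or (d). Then $q$ is prime, $L$ is
extraspecial, and $Z(L)=\{\pm1\}$. At most
$|\mathrm{Hom}(L/Z(L),Z(L))|=|L/Z(L)|$ automorphisms of $L$ act trivially on
$L/Z(L)$, so these are all inner. By (\ref{cent}),
\begin{equation}\label{inner}
\text{an element of $N$ acting trivially on $L/Z(L)$ lies in $ZL$.}
\end{equation}
Moreover, $G_0$ contains an element $g$ acting irreducibly on $L/Z(L)$. In type
(c), take an element of order $3$ in $SL(2,3)$. In type (d), $80$ divides $|G_0|$,
and we take $g$ of order $5$. It does not lie in $ZL=L$, so it acts nontrivially
on $L/Z(L)\cong\Z_2^4$, and hence irreducibly.

\begin{lem}\label{key}
In all four types, either $M_0\le Z$ or $L\le M_0$.
\end{lem}

\begin{proof}
Suppose $L\nleq M_0$. Every proper $G_0$-invariant subgroup of $L$ is central:
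either $L$ is quasisimple, or $G_0$ is irreducible on $L/Z(L)$ and $Z(L)$ is the
Frattini subgroup. Hence $[L,M_0]\le L\cap M_0\le Z(L)$. Let $m\in M_0$.

If $L$ is quasisimple, then $x\mapsto[x,m]$ is a homomorphism from a perfect group
to an abelian group. It is trivial, so $m\in Z$ by (\ref{cent}). Otherwise
(\ref{inner}) gives $m=zx$ with $z\in Z$ and $x\in L$. Then
$[x,g]=[m,g]\in L\cap M_0\le Z(L)$. As $g$ fixes no nontrivial element of
$L/Z(L)$, we get $x\in Z(L)$, and again $m\in Z$.
\end{proof}

\begin{prop}\label{scalar}
If $M_0\le Z$, then part $2(a)$ of Theorem~A holds. Otherwise the factors are
connected and $L$ is not of type $(a)$.
\end{prop}

\begin{proof}
If $M_0\le Z$, identify $V$ with $\F{q^a}$ as an $\F{q}$-space. Then $M_0$ is a
subgroup of $\F{q}^*$, and its orbits are its cosets in $\F{q^a}^*$. So
$M_0=\brac{\om^k}$, the number $\frac{q^a-1}{q-1}$ divides $k$, and each $S_i$ lies
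in a $1$-space. This gives 2(a). If $M_0\nleq Z$, then $L\le M_0$. So $L$ is
intransitive, and each $S_i$ generates $V$ because $L$ is irreducible over
$\F{p}$.
\end{proof}

For the rest of this section we assume that $L\le M_0$. Orbits are counted by the
following lemma.

\begin{lem}\label{count}
\begin{enumerate}
\item[$1.$] In a subgroup of $SL(2,q)$, the stabiliser of a nonzero vector is a
$p$-group. So a subgroup of order prime to $p$ is semiregular on $V^*$.
\item[$2.$] Let $D\le M_0$ be normal in $N$, with $N/D$ cyclic, and let $D$ have $m$
orbits on $V^*$. Then $k=\gcd(m,|N:M_0|)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A $2\times2$ matrix with determinant $1$ and an eigenvalue $1$ is unipotent.

(2) The cyclic group $N/D$ is transitive on the $m$ orbits, so each has as
stabiliser the subgroup of index $m$. The index of the product of this subgroup
with $M_0/D$ is $k$.
\end{proof}

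\subsection{The case $L=SL(2,5)$}

\begin{prop}\label{sl25}
If $L=SL(2,5)$, then $(q,k)$, $M_0$ and $\Gamma_i$ are as in the first four lines
of Table~$\ref{tab}$.
\end{prop}

\begin{proof}
Since $L$ is perfect, $L\le SL(2,q)$. An outer automorphism of $L$ sends an element
$x$ of order $5$ to a conjugate of $x^2$, which has different eigenvalues. So a
linear map normalising $L$ induces an inner automorphism, and
$N\cap GL(2,q)=ZL$.

Let $q$ be prime. Then $N/L$ is cyclic of order $(q-1)/2$, and $L$ is semiregular
with $(q^2-1)/120$ orbits. For $q=11,19,29,59$ we have respectively
\[
|N:L|=5,\ 9,\ 14,\ 29,\qquad m=1,\ 3,\ 7,\ 29.
\]
By Lemma~\ref{count}(2), $q\neq11$, $k=m$, and $m$ divides $|N:M_0|$. This gives
the groups listed.

Let $q=9$. The $L$-orbits have a common length, which divides $80$ and by
Lemma~\ref{count}(1) is $120$ or $40$. So there are two orbits, $k=2$, and each
$1$-space is the fixed space of a Sylow $3$-subgroup of $L$. By Sylow's theorem
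$L$ is transitive on $1$-spaces. Hence a generator of $Z$ interchanges the two
orbits, and the subgroup $Y\le Z$ of order $4$ preserves them.

An element $x\in L$ of order $5$ generates over $\F{9}$ a field $\F{81}$, with which
we identify $V$. Then $\brac{x,Y}=\brac{\om^4}$ preserves both orbits, and
$\om^{10}$ interchanges them. So an orbit consists of two cosets
$\om^j\brac{\om^4}$, one with $j$ even and one with $j$ odd. Multiplication by a
power of $\om$ takes it to $\brac{\om^4}\cup\om^3\brac{\om^4}$, whence
$\Gamma_i\cong\TGP(81,40)$.

It remains to find $M_0$. The subgroup $L/\{\pm1\}\cong A_5$ of $PSL(2,9)\cong A_6$
is normalised by an $S_5$ in $P\Sigma L(2,9)\cong S_6$, so $|N:ZL|=2$ and $|N|=960$.
Let $K$ be the stabiliser in $N$ of the two orbits. Then $L\le M_0\le K$,
$|K/L|=4$ and $K\cap ZL=YL$. Suppose $M_0$ is none of $L$, $YL$, $K$. Then $M_0/L$
has order $2$, so is central in $G_0/L$, and it is generated by a map that is not
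$\F{9}$-linear. This map inverts $ZL/L\cong\Z_4$, so its centraliser in $N/L$ is
exactly $K/L$. Hence $G_0\le K$, contradicting the transitivity of $G_0$.
\end{proof}

\subsection{The case $L=Q_8$}

Here $L$ is generated by matrices $i,j$ of determinant $1$ with $i^2=j^2=-1$ and
$ij=-ji$. Any such pair presents the algebra of $2\times2$ matrices as a
quaternion algebra, so by the Skolem--Noether theorem all such pairs are
conjugate. Thus $L$ is unique up to conjugacy, and $N/Z\cong\Aut(Q_8)\cong S_4$.

Let $D=N'$. Then $L=[L,N]\le D\le SL(2,q)$, $D\cap Z=\{\pm1\}$ and $DZ/Z\cong A_4$.
So $D\cong SL(2,3)$, and $N/D$ is abelian of order $q-1$. The group $L$ is
semiregular with $(q^2-1)/8$ orbits, so $q\ne3$. Therefore $(q-1)/2$ is prime.

\begin{lem}\label{two}
Either $M_0\in\{L,ZL\}$ or $D\le M_0$.
\end{lem}

\begin{proof}
As $|ZL:L|=(q-1)/2$ is prime, we may assume $M_0\nleq ZL$. The image of $M_0$ in
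$S_4$ then properly contains the normal four-group and is normalised by $A_4$, so
it contains $A_4$. It suffices to show that $3$ divides $|M_0\cap D|$. This is
clear if $q\ne7$, since then $|N:D|$ is prime to $3$. If $q=7$, then $48$ divides
$|G_0|$ while $|ZD|=72$. So $G_0$ maps onto $S_4$, and the subgroup $[M_0,G_0]$ of
$M_0\cap D$ maps onto $A_4$.
\end{proof}

\begin{prop}\label{q8}
If $L=Q_8$, then $(q,k)$, $M_0$ and $\Gamma_i$ are as in the last eleven lines of
Table~$\ref{tab}$.
\end{prop}

\begin{proof}
Suppose first that $M_0=L$ or $ZL$. If $q=5$, the eight nonzero vectors in the two
eigenspaces of $i$ form an orbit of both groups, so $k=3$ and
$\Gamma_i\cong H(5,2)$. The subset $\brac{\om^3}$ of $\F{25}$ also consists of the
nonzero vectors of two $1$-spaces, so $\Gamma_i\cong\GP(25,8)$.

Otherwise $q\equiv3\pmod4$. Choose $\iota,c\in\F{q^2}$ with $\iota^2=c^{q+1}=-1$. The
maps $x\mapsto\iota x$ and $x\mapsto cx^q$ square to $-1$ and anticommute. So we may
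identify $V$ with $\F{q^2}$ in such a way that they generate $L$, and then
\begin{equation}\label{model}
ZL\le\Gamma L(1,q^2).
\end{equation}
The orbit of $1$ is $B\cup cB$, where $B=\brac{\iota}$ if $M_0=L$, and
$B=\F{q}^*\brac{\iota}$ if $M_0=ZL$. The norms of the elements of $B$ are squares in
$\F{q}$, so $c\notin B$. Thus $k=(q^2-1)/8$ or $(q+1)/4$ respectively, and each
$ZL$-orbit consists of the nonzero vectors of four $1$-spaces. This gives the
values of $k$ in the table. The following choices of $c$ identify the graphs for
$q=7$ and $11$.
\[
\begin{array}{c|c|c|c|l}
q & M_0 & B & c & \Cay(V,B\cup cB)\\ \hline
7 & L & \brac{\om^{12}} & \om^9 & \TGP(49,8)\\
7 & ZL & \brac{\om^{4}} & \om^3 & \TGP(49,24)\\
11 & L & \brac{\om^{30}} & \om^{15} & \GP(121,8)\\
11 & ZL & \brac{\om^{6}} & \om^{15} & \GP(121,40)
\end{array}
\]

Now suppose $D\le M_0$. The group $D$ is semiregular with $m=(q^2-1)/24$ orbits, so
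$q\ne5$. Then $N/D$ is cyclic of order twice an odd prime, and $M_0$ is $D$, $ZD$,
or the unique subgroup $D.2$ of order $48$ containing $D$. Lemma~\ref{count}(2)
gives the numbers of orbits:
\[
\begin{array}{c|ccc}
 & D & ZD & D.2\\ \hline
q=7 & 2 & 2 & 1\\
q=11 & 5 & 1 & 5\\
q=23 & 22 & 2 & 11
\end{array}
\]
The entries greater than $1$ are those of Table~\ref{tab}. For $q=7$, the groups
$D$ and $ZL$ have the same two orbits as $ZD$, so the graph is again
$\TGP(49,24)$. For $q=11$, a vector stabiliser in $D.2$ has order $2$ and
complements $D$. It acts on $D$ as a transposition in $\Aut(D)\cong S_4$, so
$D.2\cong GL(2,3)$.
\end{proof}

\subsection{The case $L=\mathbf{E}$}

\begin{prop}\label{extra}
If $L=D_8\circ Q_8$, then part $2(c)$ of Theorem~A holds.
\end{prop}

\begin{proof}
Let $t$ be a noncentral involution of $D_8$, with eigenspaces $U$ and $W$. Its
conjugates in $L$ are $\pm t$, so $L$ permutes $\{U,W\}$ transitively, and
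$|U|=|W|=9$. The factor $Q_8$ centralises $t$, and its only involution is $-1$. It
is therefore regular on $U^*$. Hence $S=U^*\cup W^*$ is an $L$-orbit of length $16$,
and $L$ has five orbits. As $k>1$ divides $5$, these are the $M_0$-orbits. Since
$V=U\oplus W$, we have $\Cay(V,S)=K_9\,\square\,K_9=H(9,2)$.

The set $S$ determines the pair $\{U,W\}$, and hence the pair $\{\pm t\}$. As $M_0$
fixes every $G_0$-image of $S$, it fixes every $G_0$-conjugate of $tZ(L)$. These
generate $L/Z(L)$, by irreducibility. So $M_0\le ZL=L$ by (\ref{inner}).
\end{proof}

\subsection{On the automorphism groups of the graphs $G(q^2,k)$}

Every group $M_0$ found in Propositions~\ref{sl25} and \ref{q8} is normal in $N$.
The groups in one line of Table~\ref{tab} have the same orbits, since all lie in
the last one. So in studying the factors we may take $G_0=N$ and $M_0$ to be the
last group of its line. The stabiliser $N_S$ of an orbit $S=S_i$ has order
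$|N|/k$.

\begin{prop}\label{aut}
In each line of Table~$\ref{tab}$ other than $(5,3)$, the graph $\Gamma=\Cay(V,S)$
has automorphism group $T\rtimes N_S$.
\end{prop}

\begin{proof}
Let $X=\Aut(\Gamma)$. Clearly $T\rtimes N_S\le X$, so it is enough to show that
$X_0\le N$ or that $|X_0|\le|N|/k$. When $q$ is prime, Lemma~\ref{schur} shows that
$X$ also preserves $\Cay(V,ZS)$, where $ZS$ is the union of the scalar multiples of
$S$.

\smallskip
\emph{Lines with $k=2$, and lines $(19,3)$, $(29,7)$, $(59,29)$, $(11,5)$,
$(23,11)$.} All the factors have automorphism group $X$. This is clear for $k=2$.
In the other five lines $ZM_0=N$, so the $S_i$ are scalar multiples of one another
and Lemma~\ref{schur} applies. By Lemma~\ref{boot}, $(X,XG,V,\cE)$ is an
arc-transitive homogeneous factorisation, and its factors are connected. A point
stabiliser in $XG$ contains $N$, which is not metacyclic, so $XG$ is not a
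one-dimensional affine group. By the propositions already proved, $X_0$ is one of
the groups in line $(q,k)$. Hence $|X_0|\le|N|/k$.

\smallskip
\emph{Lines $(7,6)$ and $(23,22)$.} Here $\Cay(V,ZS)$ is the graph of line $(q,2)$,
so $X_0\le N$ by the previous case.

\smallskip
\emph{Lines $(11,15)$, $(11,3)$, $(23,66)$ and $(23,6)$.} Here $ZS$ consists of the
nonzero vectors of four $1$-spaces, so $X_0$ is linear by Lemma~\ref{net}. The
group $ZX_0$ acts on these four $1$-spaces with kernel $Z$, and $L$ induces the
regular four-group, which is normal in $S_4$. Thus $X_0$ normalises $ZL$, and hence
its unique Sylow $2$-subgroup $L$. So $X_0\le N$.
\end{proof}

\subsection{Summing up the cases}

\begin{proof}[Proof of Theorem A]
By Theorem~\ref{class} and Proposition~\ref{as}, we may assume that we are in the
setting of Section~\ref{affine}. Lemma~\ref{key} and Propositions~\ref{scalar},
\ref{sl25}, \ref{q8} and \ref{extra} give 2(a), 2(b) or 2(c), apart from the
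statements on automorphism groups in 2(b). The three alternatives are mutually
exclusive, being distinguished by connectedness and by $(n,k)$.

In line $(5,3)$ we have $\Aut(H(5,2))=S_5\wr S_2$. In the other lines
$\Aut(\Gamma_i)=T\rtimes N_S$ by Proposition~\ref{aut}, where $|N_S|=|N|/k$. The
order of $N$ is $24(q-1)$ for $L=Q_8$; for $L=SL(2,5)$ it is $60(q-1)$, or $960$
when $q=9$. In each line with an asterisk the last group $M_0$ has order $|N|/k$,
so it equals $N_S$. In line $(7,6)$, $N_S$ has order $24$ and is $Q_8.3$. In lines
$(11,15)$ and $(11,3)$, the group $\brac{\om^k,\alpha}$ preserves $S=\brac{\om^k}$
and has order $240/k=|N_S|$. Finally, in lines $(23,66)$ and $(23,6)$ we have
$\Aut(\Gamma_i)=T\rtimes M_0$ with $M_0\le ZL$. By (\ref{model}) this is a subgroup
of $A\Gamma L(1,23^2)$, and it is proper because it is not $2$-transitive.
\end{proof}

\section{Final remarks}

\noindent (1) Theorem~A also describes the factors when $M$ is only assumed to be
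vertex- and edge-transitive, by the reduction in \cite[Chapter 4]{Lim}. In that
case $G$ is $2$-homogeneous, and if it is not $2$-transitive then it is
one-dimensional affine \cite{Kantor}. If $G$ is $2$-transitive with $T$
nonabelian, then $|M|$ is even. So one nontrivial orbital of $M$ is self-paired,
hence all are, and $M$ is arc-transitive on each factor. If $G$ is affine,
adjoining $v\mapsto-v$ to $M$ and $G$ gives an arc-transitive homogeneous
factorisation with the same factors.

\medskip
\noindent (2) The groups $G\le A\Gamma L(1,n)$ lie outside the theorem, here as in
\cite{Lim}. Their factorisations are described by divisibility conditions in
\cite[Chapter 7]{Lim}, to which we add nothing.

\end{document}
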